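\documentclass[12pt,reqno]{article}
\usepackage[letterpaper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\bN{\mathbb N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the step condition for\\ the extrema of functions in the Takagi class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Schied characterized the global maximizers of every function in the Takagi class by a step condition on their binary digits. We give a half-page proof of this theorem. It rests on one identity, which describes the effect of switching all digits from some position on. The proof also shows that one clause of the original statement, according to which both expansions of a dyadic maximizer satisfy the step condition, is false in general, and it determines exactly when that clause holds. It always holds for the Takagi--Landsberg functions, for which we recover the description of the maximizers in terms of step roots of Littlewood polynomials. As a complement, we obtain a formula for the maximum value of every function in the Takagi class.
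\end{abstract}

\section{Introduction}

Let $\phi(t):=\min_{z\in\bZ}|t-z|$ be the tent map. The Takagi--Landsberg functions
$$
f_\alpha(t):=\sum_{m=0}^\infty\frac{\alpha^m}{2^m}\phi(2^mt),\qquad t\in[0,1],\quad \alpha\in(-2,2),
$$
provide explicit trajectories of prescribed roughness for pathwise It\^o calculus~\cite{MS}. They belong to the Takagi class of Hata and Yamaguti~\cite{HY}, in which the coefficients $(\alpha/2)^m$ are replaced by an arbitrary absolutely summable sequence. Many of these functions are nowhere differentiable, so their extrema cannot be located by calculus.

The study of these extrema goes back to Kahane~\cite{Kahane}, who treated the classical Takagi function $f_1$. The maximum of $f_\alpha$ was then found by Tabor and Tabor~\cite{TT} for a sequence of parameters in $(1/2,1]$, by Galkin and Galkina~\cite{GG15} for $\alpha\in[-1,1/2]$, and by Mishura and Schied~\cite{MS} for $\alpha\in(1,2)$. Han and Schied~\cite[Theorem 2.3]{HS} solved the problem for the whole Takagi class: the maximizers are the points whose digits obey a greedy rule, which they call the \emph{step condition}.\footnote{All references to statements of~\cite{HS} are to the arXiv version of January 2020. We have not compared them with the wording of the journal version.} For the functions $f_\alpha$, Galkin and Galkina~\cite{GG20} found the same rule independently, under the name of consistent polynomials and series. Recently, Zhu~\cite{Zhu} gave digit conditions for the maxima of the Delange functions on $q$-adic intervals.

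The only proof we know for arbitrary coefficients is the one in~\cite[Section 5]{HS}. It introduces the ``maximizing edges'' of the truncated series, characterizes them by an induction with several cases, follows them from one generation to the next, and passes to the limit. In this paper, we show that the truncated series need not be maximized at all. Switching all digits of $t$ from position $n$ on changes $f(t)$ by a nonnegative multiple of the $n$th expression in the step condition. So switching at a violated inequality improves any point that it moves, and successive switchings carry any maximizer, without loss, toward any sequence that satisfies the step condition. These two observations make up the proof.

A switching can also leave $t$ in place and merely exchange its two expansions. This case is overlooked in~\cite{HS}, and as a result the assertion made there that \emph{every} expansion of a maximizer satisfies the step condition can fail (Example~\ref{counter ex}). We prove all other implications of the theorem without restriction, and we prove this one at exactly those points where it is true.

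The ingredients are not new. The switching is the reflection of a dyadic interval, on which $f$ is the sum of an affine and a symmetric function. Such a reflection occurs in the proof of~\cite[Proposition 5.5]{HS}, where it is combined with the lemmas on maximizing edges, and the slope of the affine part is computed in~\cite[Lemma 5.6]{HS}. The same decomposition underlies~\cite{Zhu}, and switching digits at slope zero is how Lagarias and Maddock~\cite{LM} generate the local level sets of $f_1$. Our contribution is to see that the reflection, used as in the usual exchange argument for greedy algorithms, gives both directions of the theorem by itself.

Section~\ref{class section} states the theorem and a formula for the maximum value. Section~\ref{TL section} specializes to the Takagi--Landsberg functions and step roots. The respective proofs are given in Sections~\ref{class proofs} and~\ref{TL proofs}. The proof of the main theorem is contained entirely in Subsection~\ref{main proof}.

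\section{Maximizers of functions in the Takagi class}\label{class section}

We fix real numbers $(c_m)_{m\in\bN_0}$ with $\sum_m|c_m|<\infty$ and consider the continuous function
\begin{equation*}
f(t):=\sum_{m=0}^\infty c_m\phi(2^mt),\qquad t\in[0,1].
\end{equation*}
As in~\cite{HS}, a sequence $\bm\rho\in\{-1,+1\}^{\bN_0}$ is called a \emph{Rademacher expansion} of the number
$$
T(\bm\rho):=\sum_{m=0}^\infty2^{-(m+2)}(1-\rho_m).
$$
This is the binary expansion with $+1$ written for the digit $0$ and $-1$ for the digit $1$. In particular, $T(-\bm\rho)=1-T(\bm\rho)$. If $t\in[0,1]$ is an odd multiple of $2^{-(n+1)}$ for some $n\in\bN_0$, then $n$ is determined by $t$, and $t$ has two expansions, which are of the form
\begin{equation}\label{two expansions eq}
(\rho_0,\dots,\rho_{n-1},+1,-1,-1,\dots)\qquad\text{and}\qquad(\rho_0,\dots,\rho_{n-1},-1,+1,+1,\dots).
\end{equation}
Every other $t\in[0,1]$ has exactly one. We write
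$$
S_n(\bm\rho):=\sum_{m=0}^{n-1}2^mc_m\rho_m,\qquad\text{so that }S_0(\bm\rho)=0.
$$

\begin{definition}[Han and Schied~\cite{HS}]
A sequence $\bm\rho\in\{-1,+1\}^{\bN_0}$ satisfies the \emph{step condition} if
\begin{equation}\label{step eq}
\rho_nS_n(\bm\rho)\le0\qquad\text{for all $n\in\bN_0$.}
\end{equation}
\end{definition}

Since $S_n(\bm\rho)$ depends only on $\rho_0,\dots,\rho_{n-1}$, any finite string obeying these inequalities can be continued to a sequence satisfying the step condition.

We call $t$ \emph{exceptional} if it is an odd multiple of $2^{-(n+1)}$ for some $n$ and the common value of $S_n$ on its two expansions \eqref{two expansions eq} is nonzero. Thus, only dyadic rationals other than $0$, $1/2$, and $1$ can be exceptional. Our main result is the following corrected form of~\cite[Theorem 2.3]{HS}.

\begin{theorem}\label{main thm}
For $t\in[0,1]$, consider the following conditions.
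\begin{enumerate}[\rm(a)]
\item The function $f$ attains its maximum at $t$.
\item All Rademacher expansions of $t$ satisfy the step condition.
\item At least one Rademacher expansion of $t$ satisfies the step condition.
\end{enumerate}
Then {\rm(a)} and {\rm(c)} are always equivalent. If $t$ is not exceptional, all three conditions are equivalent. If $t$ is exceptional, {\rm(b)} fails.
\end{theorem}

The minimizers of $f$ are obtained by applying the theorem to $-f$. In~\cite{HS}, the three conditions are stated to be equivalent for every $t$. The next example shows that exceptional maximizers exist, so that the restriction concerning (b) cannot be removed.

\begin{example}\label{counter ex}
Let $f(t)=\phi(t)+\phi(2t)$. This function equals $3t$ on $[0,1/4]$, equals $1-t$ on $[1/4,1/2]$, and is symmetric about $1/2$. Hence $1/4$ is a maximizer. But its expansion $\bm\rho=(+1,+1,-1,-1,-1,\dots)$ has $\rho_1S_1(\bm\rho)=1>0$. In the notation of the proof of (a)$\Rightarrow$(b) in~\cite{HS}, this is the case in which $t$ equals the midpoint $z$.
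\end{example}

The maximum value can be computed directly from the coefficients. The following complement is not needed for Theorem~\ref{main thm}. We write $x^+:=\max\{x,0\}$.

\begin{proposition}\label{value prop}
Let $b_0:=c_0$ and $b_{n+1}:=c_{n+1}-|b_n|/2$. If $\bm\rho$ is a Rademacher expansion of $t$, then
\begin{equation}\label{gap eq}
f(t)=\frac12\sum_{n=0}^\infty b_n^+-\sum_{n=0}^\infty(\rho_n\rho_{n+1}b_n)^+\Big(\frac12-\phi(2^{n+1}t)\Big).
\end{equation}
Moreover, $\bm\rho$ satisfies the step condition if and only if $\rho_n\rho_{n+1}b_n\le0$ for all $n\in\bN_0$. In particular, $\max f=\frac12\sum_{n=0}^\infty b_n^+$.
\end{proposition}

For the classical Takagi function, $(b_n)=(1,0,1/4,0,1/16,\dots)$, which gives Kahane's value $2/3$. In this case, \eqref{gap eq} is the decomposition into ``table-top'' functions used in~\cite[proof of Theorem 3.1]{AK}. The proposition extends that decomposition to the whole class.

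\section{Maximizers of the Takagi--Landsberg functions and step roots}\label{TL section}

Now let $f=f_\alpha$ with $\alpha\in(-2,2)$, so that $S_n(\bm\rho)=\sum_{m<n}\alpha^m\rho_m$. The results of this section are stated in~\cite[Sections 3 and 4]{HS}; see also~\cite{GG20}. We include proofs because~\cite{HS} uses the implication (a)$\Rightarrow$(b) to exclude dyadic maximizers. We first show that this implication is valid for every $f_\alpha$.

\begin{proposition}\label{dyadic prop}
If $\alpha\in[-1,1/2]$, then $1/2$ is the only maximizer of $f_\alpha$. For all other $\alpha\in(-2,2)$, no maximizer of $f_\alpha$ is a dyadic rational. In particular, for $f=f_\alpha$ the three conditions of Theorem~\ref{main thm} are equivalent at every $t\in[0,1]$.
\end{proposition}

A Littlewood polynomial is a polynomial $P(x)=\sum_{m=0}^n\rho_mx^m$ with all $\rho_m\in\{-1,+1\}$. Following~\cite{HS}, we call $\alpha$ a \emph{step root} of $P$ if $P(\alpha)=0$ and $\rho_k\sum_{m<k}\rho_m\alpha^m\le0$ for $k=1,\dots,n$. We say simply that $\alpha$ is a step root if such a $P$ exists. Equivalently, $S_k(\bm\rho)=0$ for some $k\ge1$ and some $\bm\rho$ satisfying the step condition.

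\begin{corollary}\label{step root cor}
Let $\alpha\in(-2,2)$.
\begin{enumerate}[\rm(a)]
\item The function $f_\alpha$ has exactly one maximizer in $[0,1/2]$ if and only if $\alpha$ is not a step root. If in addition $\alpha\notin[-1,1/2]$, it has exactly two maximizers in $[0,1]$.
\item Let $\alpha>0$ be a step root of $\sum_{m=0}^n\rho_mx^m$, with $n$ as small as possible. Then the maximizers of $f_\alpha$ are the numbers with a Rademacher expansion that is a concatenation of the blocks $\pm(\rho_0,\dots,\rho_n)$. They form a perfect set of Hausdorff dimension $1/(n+1)$, whose Hausdorff measure in that dimension is positive and finite.
\end{enumerate}
\end{corollary}

\section{Proofs of the results in Section~\ref{class section}}\label{class proofs}

\subsection{Proof of Theorem~\ref{main thm}}\label{main proof}

For $\bm\rho\in\{-1,+1\}^{\bN_0}$ and $n\in\bN_0$, let
$$
\bm\rho^{(n)}:=(\rho_0,\dots,\rho_{n-1},-\rho_n,-\rho_{n+1},\dots).
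$$

\begin{lemma}\label{switch lemma}
If $t=T(\bm\rho)$ and $t'=T(\bm\rho^{(n)})$, then $t+t'$ is an odd multiple of $2^{-n}$, and
\begin{equation}\label{switch eq}
f(t')-f(t)=\rho_nS_n(\bm\rho)\,|t'-t|.
\end{equation}
\end{lemma}

\begin{proof}
With $u:=T(\rho_n,\rho_{n+1},\dots)$, we have $2^nt=k+u$ and $2^nt'=k+1-u$ for an integer $k$. This gives the first assertion. It also gives $t'-t=\rho_n|t'-t|$, because $u\le1/2$ if $\rho_n=+1$ and $u\ge1/2$ if $\rho_n=-1$.

For $m\ge n$, the sum $2^mt+2^mt'$ is an integer, so $\phi(2^mt')=\phi(2^mt)$. For $m<n$, the points $t$ and $t'$ share the digits $\rho_0,\dots,\rho_m$. So there is an integer $j$ such that $2^mt$ and $2^mt'$ both lie in $[j,j+\frac12]$ if $\rho_m=+1$, and both lie in $[j+\frac12,j+1]$ if $\rho_m=-1$. On that interval $\phi$ has slope $\rho_m$, whence $\phi(2^mt')-\phi(2^mt)=2^m\rho_m(t'-t)$. Multiplying by $c_m$ and summing yields \eqref{switch eq}.
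\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
(c)$\Rightarrow$(a): Let $t=T(\bm\sigma)$, where $\bm\sigma$ satisfies the step condition. We claim that, for each $n$, some maximizer has an expansion $\bm\rho$ with $\rho_m=\sigma_m$ for all $m<n$. For $n=0$, this holds because $f$ is continuous. Suppose that $\bm\rho$ works for $n$. If $\rho_n=\sigma_n$, it works for $n+1$. Otherwise, $\rho_nS_n(\bm\rho)=-\sigma_nS_n(\bm\sigma)\ge0$, so $T(\bm\rho^{(n)})$ is a maximizer by \eqref{switch eq}, and $\bm\rho^{(n)}$ works for $n+1$. Thus $t$ lies within $2^{-n}$ of a maximizer for every $n$. By continuity, $t$ is a maximizer.

(a)$\Rightarrow$(c): Let $t$ be a maximizer, and suppose that an expansion $\bm\rho$ of $t$ violates the $n$th inequality in \eqref{step eq}. Then \eqref{switch eq} forces $T(\bm\rho^{(n)})=t$, so $t$ is an odd multiple of $2^{-(n+1)}$ by Lemma~\ref{switch lemma}. This determines $n$, and so no expansion of $t$ violates any other inequality in \eqref{step eq}. The expansion $\bm\rho^{(n)}$ satisfies the $n$th inequality as well, which proves (c).

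The preceding paragraph also shows that a maximizer at which (b) fails is exceptional. So for all other $t$ we have (a)$\Rightarrow$(b)$\Rightarrow$(c). Finally, if $t$ is exceptional, then $\rho_nS_n(\bm\rho)$ takes opposite nonzero values on the two expansions \eqref{two expansions eq}, so (b) fails.
\end{proof}

\subsection{Proof of Proposition~\ref{value prop}}

\begin{proof}
The recursion gives $\sum_{n\le N}|b_n|\le\sum_n|c_n|+\frac12\sum_{n\le N}|b_n|$, so $(b_n)$ is absolutely summable. Let $w_n:=\frac12-\phi(2^{n+1}t)\ge0$. Modulo $1$, the number $2^nt$ lies in $[-\frac14,\frac14]$ if $\rho_n=\rho_{n+1}$, and in $[\frac14,\frac34]$ otherwise. Hence $\phi(2^nt)=\frac14-\frac12\rho_n\rho_{n+1}w_n$, and
$$
b_n\phi(2^nt)+\frac{|b_n|}2\phi(2^{n+1}t)=\frac12b_n^+-(\rho_n\rho_{n+1}b_n)^+w_n.
$$
By the recursion, the left-hand sides sum to $f(t)$. This proves \eqref{gap eq}.

Next, the identity $\rho_nS_{n+1}(\bm\rho)=2^nb_n$ holds for $n=0$. If it holds for $n$, then
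$$
\rho_{n+1}S_{n+1}(\bm\rho)=2^n\rho_n\rho_{n+1}b_n.
$$
If this number is nonpositive, it equals $-2^n|b_n|$, and adding $2^{n+1}c_{n+1}$ gives the identity for $n+1$. By induction, each of the two families of inequalities in the proposition implies the other. The second series in \eqref{gap eq} is always nonnegative, and it therefore vanishes when $\bm\rho$ satisfies the step condition. Since such a $\bm\rho$ exists, the formula for $\max f$ follows.
\end{proof}

\begin{remark}
This argument does not use Subsection~\ref{main proof}, and it gives a second proof of the equivalence of (a) and (c). By \eqref{gap eq}, $T(\bm\rho)$ is a maximizer if and only if $\rho_n\rho_{n+1}b_n\le0$ for all $n$ with $w_n>0$. Now $w_n=0$ means that $t$ is an odd multiple of $2^{-(n+2)}$, which happens for at most one $n$. In that case the two expansions of $t$ have opposite values of $\rho_n\rho_{n+1}$, so one of them satisfies the remaining inequality.
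\end{remark}

\section{Proofs of the results in Section~\ref{TL section}}\label{TL proofs}

\begin{proof}[Proof of Proposition~\ref{dyadic prop}]
Let $p_j:=1-\alpha-\cdots-\alpha^j$ for $j\in\bN_0$, so that $p_0=1$ and
$$
(1-\alpha)p_j=1-2\alpha+\alpha^{j+1}.
$$
The right-hand side is positive for $\alpha\in[0,1/2]$, and it is at least $-2\alpha>0$ for $\alpha\in[-1,0)$. So for $\alpha\in[-1,1/2]$ all $p_j$ are positive, and the only sequences satisfying the step condition are $\pm(+1,-1,-1,\dots)$. Both are expansions of $1/2$, which by Theorem~\ref{main thm} is the only maximizer.

Now let $\alpha\notin[-1,1/2]$. Then $p_j<0$ for all large even $j$. Indeed, this follows from $\sum_{m\ge1}\alpha^m>1$ if $\alpha>1/2$, and from the displayed formula if $\alpha<-1$. Suppose that $t$ is a dyadic maximizer. Since $f_\alpha(0)=f_\alpha(1)=0<f_\alpha(1/2)$, it is an odd multiple of $2^{-(n+1)}$ for some $n\in\bN_0$. By Theorem~\ref{main thm}, one of its expansions $\bm\rho$ satisfies the step condition, and $\rho_m=-\rho_n$ for all $m>n$ by \eqref{two expansions eq}. Hence, for all $j\in\bN_0$,
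$$
0\le-\rho_{n+j+1}S_{n+j+1}(\bm\rho)=\rho_nS_n(\bm\rho)+\alpha^np_j\le\alpha^np_j.
$$
This is impossible, because $\alpha\ne0$ and the numbers $p_j$ take both signs.

In either case, $f_\alpha$ has no exceptional maximizer, which gives the last assertion.
\end{proof}

For the Hausdorff dimension, we use a classical theorem of Moran~\cite{Moran} and Hutchinson~\cite{Hutchinson}. Let $g_1,g_2$ be similarities of $\bR$ with ratio $r<1$ that map $(0,1)$ onto disjoint subintervals of $(0,1)$, and let $C=g_1(C)\cup g_2(C)$ be nonempty and compact. Then $C$ has positive and finite $s$-dimensional Hausdorff measure, where $2r^s=1$.

\begin{proof}[Proof of Corollary~\ref{step root cor}]
(a) If $\alpha$ is not a step root, the step condition determines each $\rho_k$ with $k\ge1$ from its predecessors. It therefore has just two solutions $\pm\bm\rho$, and the maximizers are $T(\bm\rho)$ and $1-T(\bm\rho)$. So there is exactly one maximizer in $[0,1/2]$. For $\alpha\notin[-1,1/2]$, it differs from $1/2$ by Proposition~\ref{dyadic prop}, and there are two in $[0,1]$.

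If $\alpha$ is a step root, take $\bm\rho$ satisfying the step condition and $k\ge1$ with $S_k(\bm\rho)=0$. Replacing $\bm\rho$ by $-\bm\rho$ if necessary, we may assume that $\rho_0=+1$. The string $\rho_0,\dots,\rho_{k-1}$ can be continued with either sign, so two different sequences start with $+1$ and satisfy the step condition. They are expansions of maximizers in $[0,1/2]$. If these maximizers coincided, they would be a dyadic rational other than $1/2$ by \eqref{two expansions eq}, contrary to Proposition~\ref{dyadic prop}.

(b) By the minimality of $n$, we have $\sum_{m<k}\rho_m\alpha^m\ne0$ for $k=1,\dots,n$. So a sequence $\bm\sigma$ satisfies the inequalities \eqref{step eq} with indices $0,\dots,n$ if and only if it starts with one of the blocks $\pm(\rho_0,\dots,\rho_n)$. If $\bm\sigma$ starts with $j$ such blocks and $N:=j(n+1)$, then
$$
S_{N+k}(\bm\sigma)=\alpha^NS_k(\sigma_N,\sigma_{N+1},\dots),\qquad k\in\bN_0.
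$$
Since $\alpha>0$, the inequalities with indices $N,\dots,N+n$ then hold if and only if $(\sigma_N,\dots,\sigma_{N+n})$ is again one of the two blocks. By induction and Theorem~\ref{main thm}, the set $C$ of maximizers has the asserted form.

The set $C$ is nonempty and compact. It has no isolated points, because changing the sign of a single remote block gives a different point of $C$ nearby. Prefixing either block to an expansion defines two similarities $g_1,g_2$ as above, with $r=2^{-(n+1)}$ and $C=g_1(C)\cup g_2(C)$. The remaining assertions follow with $s=1/(n+1)$.
\end{proof}

\end{document}
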